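\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\En}{E^{\mathrm{neq}}}
\newcommand{\Ee}{E^{\mathrm{eq}}}
\newcommand{\tth}{{\theta\theta}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Scaling limit of the continuum solid-on-solid model]{Hydrodynamic scaling limit of the continuum solid-on-solid model: general potentials, uniqueness and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the nongradient continuum solid-on-solid model with quadratic potential, Savu showed that limit points of the slope profile are weak solutions of a fourth-order equation, and left uniqueness open. We derive the equation for a class of potentials that need not be convex, and prove that its transport coefficient is Lipschitz. We then show that uniqueness is false. Already for the quadratic potential, nearly constant rates and a step profile, there are two weak solutions, and the particle system can fail to converge. For profiles in $H^{1/2}$ we prove uniqueness and convergence for a positive time, and for all time if the potential is quadratic and the rates vary by a factor of at most $193$. The exponent $1/2$ is sharp.
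\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a crystal is annealed, atoms migrate along its surface while the amount of material stays fixed. On large scales the profile is expected to obey a parabolic equation of fourth order, whose mobility depends on the local slope. A hydrodynamic scaling limit makes this precise. It has two halves: every limit of the random profile solves the equation, and the equation determines the profile.

For the continuum solid-on-solid model with quadratic potential, Savu \cite{Sav} proved the first half by the nongradient method of Varadhan \cite{Var}. The second half was left open there, and we know of no later work on it.

We prove the first half for bounded perturbations of uniformly convex potentials, including multiple wells. We show that the second half is false under the hypotheses of \cite{Sav}. We also show that it is true for initial slopes with half a derivative in $L^2$, a regularity that our counterexample just misses. This last result holds for a positive time in general, and for all time under either of two explicit conditions. We do not know whether regular profiles can lose uniqueness at a later time when both conditions fail.

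Savu's decomposition of closed functions \cite{Sav2} rests on Hermite expansions. We replace them by a change of variables that makes the potential convex while preserving both conserved quantities of a box, followed by a Bochner identity of the kind used by Helffer and Sj\"ostrand \cite{HS}. The convexity comes from a local Cram\'er theorem, as in Grunewald, Otto, Villani and Westdickenberg \cite{GOVW}. We identify the equation with an antisymmetric flux corrector, a device from homogenization \cite{JKO}, and need no spectral gap of order $l^{-4}$. The uniqueness proof follows the scheme of Leray \cite{Ler}, with a weighted estimate in the spirit of Koshelev \cite{Kos}. The idea of seeking non-uniqueness among self-similar solutions is taken from Jia and \v{S}ver\'ak \cite{JS}, and that of gluing them into a bounded domain from Albritton, Bru\'e and Colombo \cite{ABC}. The mechanism producing our second solution is different from theirs.

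Section 2 describes the model and states the results. Section 3 proves tightness, local equilibrium and the energy estimate, and section 4 identifies the equation. Section 5 treats closed functions and the transport coefficient. Sections 6 and 7 deal with uniqueness and its failure.

\section{The model}

{\bf The slope process.} Let $\TT=\RR/\ZZ$. A surface over the sites $i/N$, $i\in\ZZ/N\ZZ$, is described by its slopes $x_i\in\RR$ and has energy $\sum_iV(x_i)$. Call a smooth function $U$ on $\RR^d$ {\it admissible} if its Hessian is bounded and $U-U_0$ is bounded for some $U_0$ such that $U_0-c|x|^2$ is convex, $c>0$. We assume that $V$ is admissible and that its derivatives of order at least two are bounded. An example is $x^2/2+K\cos x$, for any $K$.

The rates are $a_i=a(x_{i-1},x_i,x_{i+1})$, where, as in \cite{Sav}, $a$ has bounded continuous first derivatives and $1/a^*\le a\le a^*$. With $\Delta$ the discrete Laplacian, put
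$$X_i=\partial_{i-1}-2\partial_i+\partial_{i+1},\qquad X_i^*=-X_i+(\Delta V'(x))_i,\qquad L_N=-\frac12\sum_iX_i^*a_iX_i .$$
The slope process is the diffusion with generator $N^4L_N$. The $X_i$ commute with one another, and so do the $X_i^*$.

\medskip
{\bf Equilibrium measures.} Let $\mu_\lambda=Z(\lambda)^{-1}e^{\lambda x-V(x)}dx$, and let $\sigma$ be the Legendre transform of $\log Z$, so that $\mu_{\sigma'(\alpha)}$ has mean $\alpha$. We check in section 5 that
\begin{equation}\label{sig}
c\le\sigma''\le C,\qquad|\sigma'''|\le C.
\end{equation}
The process is reversible for $\nu_N^{\rm eq}=\mu_0^{\otimes N}$. We write $E_\alpha$ for expectation under $\nu_\alpha=\mu_{\sigma'(\alpha)}^{\otimes\ZZ}$. The operator $X_i^*$ is the adjoint of $X_i$ for all these measures.

Let $\tau^j$ be the shift by $j$ sites, and let $\mathcal D$ be the span of the spaces $C_c^\infty(\RR^\Gamma)$, $\Gamma\subset\ZZ$ finite. For $g\in\mathcal D$ put $\xi_g=X_0\sum_j\tau^jg$. The transport coefficient is
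\begin{equation}\label{ahat}
\hat a(\alpha)=\inf_{g\in\mathcal D}E_\alpha\big[a_0(1+\xi_g)^2\big].
\end{equation}
Since $E_\alpha[\xi_g]=0$, we have
\begin{equation}\label{means}
E_\alpha[1/a_0]^{-1}\le\hat a(\alpha)\le E_\alpha[a_0].
\end{equation}

{\bf Hydrodynamic scaling limit of the model.} Let $\pi_N(t)=N^{-1}\sum_ix_i(t)\delta_{i/N}$, and let $Q_{N,T}$ be its law on $C([0,T];H^{-1}(\TT))$ when the process starts from $\nu_N^{\rm neq}$. Our hypothesis is that of \cite{Sav}:

\smallskip
(H) $H(\nu_N^{\rm neq}|\nu_N^{\rm eq})\le CN$, and $\langle\pi_N(0),\phi\rangle\to\langle m_0,\phi\rangle$ in probability for every $\phi\in C(\TT)$.
\smallskip

A {\it weak solution} of
\begin{equation}\label{pde}
\partial_tm=-\tfrac12\partial_\theta^2\big(\hat a(m)\,\partial_\theta^2\sigma'(m)\big),\qquad m(0)=m_0,
\end{equation}
is a path $m\in C([0,T];H^{-1})\cap L^\infty_tL^2$ with $\sigma'(m)\in L^2_tH^2$ such that, for all $t$ and all smooth $\phi$,
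\begin{equation}\label{weak}
\langle m(t)-m_0,\phi\rangle+\frac12\int_0^t\!\int_\TT\hat a(m)\,\sigma'(m)_\tth\,\phi''\,d\theta\,ds=0 .
\end{equation}
For $V=x^2/2$ we have $\sigma'(m)=m$, and this is the notion used in \cite{Sav}.

\begin{theorem}\label{main}
The coefficient $\hat a$ is Lipschitz on $\RR$. Under {\rm(H)}, the sequence $Q_{N,T}$ is tight, and every limit point is concentrated on weak solutions of \eqref{pde}.
\end{theorem}

{\it Note.} For every $m_0\in L^2$ there are product measures satisfying (H), so weak solutions exist.

\smallskip
For $0<r\le\infty$ define
$$[m_0]_r^2=\sup_{0<h\le r}h^{-1}\|m_0(\cdot+h)-m_0\|_{L^2}^2 .$$
If $m_0\in H^{1/2}$, then $[m_0]_r\to0$ as $r\to0$, by Parseval's identity.

\begin{theorem}\label{uniq}
There is $\kappa=\kappa(V,a)>0$ with the following property. Let $m_0\in L^2$ satisfy $[m_0]_r\le\kappa$ for some $r\in(0,\infty]$. Then \eqref{pde} has exactly one weak solution $m$ on $[0,T]$ in each of the following cases:
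\begin{itemize}
\item[a)] $T\le r^4$;
\item[b)] $T$ is arbitrary, $V=x^2/2$ and $a^*<7+4\sqrt3$.
\end{itemize}
In both cases {\rm(H)} implies that $\pi_N\to m$ in probability in $C([0,T];H^{-1})$.
\end{theorem}

{\it Note.} Case a) with $r=\infty$ gives convergence for all time for small profiles. Case b) covers all of $H^{1/2}$. After a linear change of time, its condition on $a$ reads $\sup a/\inf a<(7+4\sqrt3)^2=193.99\ldots$

\begin{theorem}\label{non}
Let $V=x^2/2$. For every small $\e>0$ there are a smooth rate $a$ with $1-\e\le a\le1$ and a number $\Lambda>0$ such that, for
$$m_0=\Lambda\big({\bf 1}_{(0,1/2)}-{\bf 1}_{(1/2,1)}\big)$$
and every $T>0$, problem \eqref{pde} has at least two weak solutions. Moreover, there are Gaussian product measures $\nu_N^{\rm neq}$ satisfying {\rm(H)} for which $Q_{N,T}$ does not converge.
\end{theorem}

{\it Note.} This $m_0$ has mean zero, lies in $H^s$ for all $s<1/2$, and has $[m_0]_\infty<\infty$. So neither the exponent nor the smallness of $[m_0]_r$ can be relaxed in Theorem \ref{uniq}.

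\smallskip
Theorem \ref{main} rests on the following lemma, proved in \cite{Sav2} for Gaussian measures. Call $\xi\in L^2(\nu_\alpha)$ {\it closed} if $E_\alpha[\tau^i\xi\,X_j^*h]=E_\alpha[\tau^j\xi\,X_i^*h]$ for all $i,j$ and $h\in\mathcal D$. Let $\mathcal C$ be the space of closed functions, and let $\mathcal E$, the space of {\it exact} functions, be the closure of $\{\xi_g:g\in\mathcal D\}$.

\begin{lemma}\label{closed}
For every $\alpha$, $\mathcal C=\RR{\bf 1}\oplus\mathcal E$.
\end{lemma}

{\bf Similar models.} For constant rates the model is gradient, and fourth-order limits were obtained by Bertini, Landim and Olla \cite{BLO} and Nishikawa \cite{Nis}. The equation is then monotone in a negative Sobolev space, which gives uniqueness. The second-order Ginzburg--Landau model was treated in \cite{GPV} and \cite{Var}. Regularity of transport coefficients is known for other systems, see Landim, Olla and Varadhan \cite{LOV} and Giunti, Gu, Mourrat and Nitzschner \cite{GGMN}. Funaki, Gu and Wang \cite{FGW} apply homogenization methods to nongradient exclusion.

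\section{Hydrodynamic scaling limit}

Throughout this section and the next we assume (H).

{\it Note on notations.} We write $\En$ and $\Ee$ for the process started from $\nu_N^{\rm neq}$ and $\nu_N^{\rm eq}$. We put $\Delta_N=N^2\Delta$ and $R^2=N^{-1}\sum_ix_i^2$. For a bounded field $h=(h_i(t,x))$, continuous in $t$ and with bounded continuous derivatives in $x$, we put
$$Y_{s,t}(h)=\int_s^tN\sum_iX_i^*h_i\,du,\qquad|h|^2=\frac1N\sum_ih_i^2 .$$

The entropy inequality gives
\begin{equation}\label{ent}
\En[F]\le C+\frac1N\log\Ee[e^{NF}],\qquad P^{\rm neq}(A)\le\frac{CN}{\log(1+1/P^{\rm eq}(A))}.
\end{equation}

\begin{lemma}
For every such field $h$,
\begin{gather}
\Ee\exp\Big\{N\Big(Y_{s,t}(h)-2a^*\int_s^t|h|^2du\Big)\Big\}\le1,\label{fk}\\
\En|Y_{0,t}(h)|\le C\Big(\En\int_0^t|h|^2du\Big)^{1/2}.\label{kv}
\end{gather}
\end{lemma}

\pf Let $W=N^2\sum X_i^*h_i-2a^*\sum h_i^2$. Integrating by parts under $\nu_N^{\rm eq}$,
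$$E[Wu^2]=\sum_iE\big[2N^2h_iuX_iu-2a^*h_i^2u^2\big]\le\frac{N^4}2\sum_iE[a_i(X_iu)^2].$$
So $N^4L_N+W\le0$, and \eqref{fk} is the Feynman--Kac bound \cite[Appendix 1]{KL}. Apply it to $\pm\gamma h$, use \eqref{ent} and optimize over $\gamma$ to get \eqref{kv}. \qed

\medskip
{\it Tightness.} For small $\gamma>0$, It\^o's formula and Doob's inequality applied to $\exp(\gamma NR^2)$ give $\Ee\sup_{t\le T}e^{\gamma NR^2}\le e^{CN}$. Hence
\begin{equation}\label{mom}
\En\sup_{t\le T}R^2\le C .
\end{equation}
For smooth $\phi$,
\begin{equation}\label{ito}
\langle\pi_N(t)-\pi_N(0),\phi\rangle=-\tfrac12Y_{0,t}(a\Delta_N\phi)+M_t,
\end{equation}
where $M$ is a martingale with quadratic variation $O(1/N)$. By \eqref{fk}, in equilibrium $Y_{s,t}=Y_{s,t}(a\Delta_N\phi)$ is sub-Gaussian with variance $C(t-s)/N$. Dyadic chaining gives
$$P^{\rm eq}\Big(\sup_{t-s\le\delta}|Y_{s,t}|>\eta\Big)\le C\delta^{-1}e^{-cN\eta^2/\delta}.$$
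By \eqref{ent}, the same event has nonequilibrium probability at most $C\delta/\eta^2$ for large $N$. The total variation of $\pi_N$ is at most $R$, and bounded sets of measures are precompact in $H^{-1}$. So $Q_{N,T}$ is tight.

Fix a subsequence along which $\pi_N$ converges in law to a random path $m$. Then $m(0)=m_0$, and $m\in L^\infty_tL^2$ almost surely by \eqref{mom}.

\medskip
{\it Local equilibrium.} Let $\rho$ be a smooth even probability density supported in $(-1,1)$, and let $\rho^\e=\e^{-1}\rho(\cdot/\e)$. Let $\rho_k$ be proportional to $\rho^\e(k/N)$, with $\sum\rho_k=1$. Put
$$\bar x_i=\sum_k\rho_kx_{i+k},\qquad\bar\lambda_i=\sum_k\rho_kV'(x_{i+k}).$$
Let $\bar E$ denote $\En$ averaged over $t\in[0,T]$ and over all shifts.

\begin{lemma}\label{loc}
Let $F(\alpha,x)$ be bounded, continuous and local in $x$, and let $\tilde F(\alpha)=E_\alpha F(\alpha,\cdot)$. As $N\to\infty$ and then $\e\to0$,
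$$\bar E|\bar\lambda_0-\sigma'(\bar x_0)|\to0,\qquad\bar E\big[F(\bar x_0,x)-\tilde F(\bar x_0)\big]\to0 .$$
\end{lemma}

\pf For $G\in C_b^1(\RR^N)$, \eqref{kv} with $h_i=\tau^iG$ gives $|\bar E[X_i^*G]|\le CN^{-2}\|G\|_\infty$. The Green function of $\Delta$ on $\ZZ/N\ZZ$ has bounded increments. So for $|j|\le2\e N$ we can write $\partial_j-\sum_k\rho_k\partial_k=\sum_ic_iX_i$ with $|c_i|\le C\e N$. Therefore
$$\Big|\bar E\Big[(V'(x_j)-\bar\lambda_0)G-\partial_jG+\sum_k\rho_k\partial_kG\Big]\Big|\le C\e\|G\|_\infty .$$
Let $K$ be an independent random site with $|K|\le\e N$. Take $G=\chi(\bar\lambda_0,\bar x_0)\tau^Kg$ with $\chi\in C_c^1$ and $g\in\mathcal D$, and replace $j$ by $K+j$. The terms in which $\chi$ is differentiated, and the sum over $k$, are $O(1/\e N)$. All variables have bounded second moments by \eqref{mom}. Hence, along any sequence with $\e\to0$ and $\e N\to\infty$, every limit in law $(\lambda,\alpha,x)$ of $(\bar\lambda_0,\bar x_0,\tau^Kx)$ satisfies
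$$E\big[\chi(\lambda,\alpha)\big((V'(x_j)-\lambda)g-\partial_jg\big)\big]=0 .$$
This says that, given $(\lambda,\alpha)$, the law of $x$ is $\mu_\lambda^{\otimes\ZZ}$.

If $K$ has law $(\rho_k)$, then $\bar E[\chi x_K]=\bar E[\chi\bar x_0]$. So $\alpha$ is the mean of $\mu_\lambda$, that is, $\lambda=\sigma'(\alpha)$. This proves the first claim. The choice $K=0$ then proves the second. \qed

\smallskip
Let $\Psi:[0,T]\times H^{-1}\to C^1(\TT)$ be continuous, and bounded on bounded sets. Then, in law and jointly with $\pi_N\to m$,
\begin{equation}\label{repl}
\int_0^t\frac1N\sum_i\Psi(s,\pi_N(s))\big(\tfrac iN\big)V'(x_i)\,ds\to\int_0^t\big\langle\Psi(s,m(s)),\sigma'(m(s))\big\rangle ds .
\end{equation}
Indeed, by \eqref{mom} we may assume that $R$ stays bounded. Summation by parts replaces $V'(x_i)$ by $\bar\lambda_i$ with error $O(\e)$, and Lemma \ref{loc} replaces $\bar\lambda_i$ by $\sigma'(\bar x_i)$. Up to $o(1)$, what remains is a continuous functional of $\pi_N$. Its limit is the right side of \eqref{repl} with $\sigma'(m*\rho^\e)$ in place of $\sigma'(m)$. Now let $\e\to0$.

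\medskip
{\it Energy estimate.} Take smooth functions $\phi_1=0,\phi_2,\dots$ that are dense in $C([0,T];C^2)$. By \eqref{ent} and \eqref{fk},
$$\En\max_{k\le n}\Big\{Y_{0,T}(\phi_k)-2a^*\int_0^T|\phi_k|^2dt\Big\}\le C+\frac{\log n}N .$$
Here $Y_{0,T}(\phi)=\int_0^T N^{-1}\sum_iV'(x_i)\Delta_N\phi\,dt$. By \eqref{repl} and Fatou's lemma,
$$E\sup_k\int_0^T\!\int_\TT\big(\sigma'(m)\,\partial_\theta^2\phi_k-2a^*\phi_k^2\big)\le C .$$
Thus $\sigma'(m)\in L^2_tH^2$ almost surely.

\section{Identification of the limiting equation}

We use Lemma \ref{closed} and the continuity of $\hat a$, both proved in section 5.

\medskip
{\bf The flux corrector.} Given finitely many $b_1,b_2,\ldots\in\mathcal D$, form the antisymmetric array $b_{i,i+j}=-b_{i+j,i}=\tau^ib_j$.

\begin{lemma}\label{fd}
For every $\alpha$ and $\delta>0$ there are $g\in\mathcal D$ and such an array $b$ for which
$$r=a_0(1+\xi_g)-\hat a(\alpha)-\sum_jX_j^*b_{0j}$$
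is bounded and satisfies $E_\alpha[r^2]<\delta$.
\end{lemma}

\pf Let $\mathcal B$ be the closed span of the functions $\sum_jX_j^*b_{0j}$. The definition of closed functions says that $\mathcal C=\mathcal B^\perp$. By Lemma \ref{closed}, $L^2(\nu_\alpha)$ is the orthogonal sum $\RR{\bf 1}\oplus\mathcal E\oplus\mathcal B$.

Let $e$ minimize $E_\alpha[a_0e^2]$ over $1+\mathcal E$. Then $a_0e\perp\mathcal E$ and $E_\alpha[a_0e]=\hat a(\alpha)$, so $a_0e-\hat a(\alpha)\in\mathcal B$. Approximate both $e$ and $a_0e-\hat a(\alpha)$. Multiplying each $b_j$ by a cutoff in finitely many further variables makes $r$ bounded. \qed

\smallskip
Fix $\delta$. The bound $E_\beta[r^2]<\delta$ persists for $\beta$ near $\alpha$. We can therefore choose finitely many points $\alpha_p$, $p\ge1$, with associated $g^p,b^p,r^p$, and functions $0\le\chi_p\in C_c^\infty(\alpha_p-\delta,\alpha_p+\delta)$, such that:
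\begin{itemize}
\item $E_\beta[(r^p)^2]<\delta$ on the support of $\chi_p$;
\item $\sum_{p\ge1}\chi_p\le1$, with equality on $[-1/\delta,1/\delta]$.
\end{itemize}
Complete the family with $\chi_0=1-\sum_{p\ge1}\chi_p$, $\alpha_0=0$, $g^0=b^0=0$ and $r^0=a_0-\hat a(0)$. The smooth functions $A_\delta=\sum_p\hat a(\alpha_p)\chi_p$ converge to $\hat a$ boundedly and pointwise as $\delta\to0$.

\medskip
{\bf Replacing the current.} Fix a smooth $\phi$ and $\e>0$. Put $\varphi_i=\Delta_N\phi(i/N)$ and $\Phi_i^p=\varphi_i\chi_p(\bar x_i)$, and define
$$G=\sum_{p,k}\Phi_k^p\,\tau^kg^p,\qquad B_{ij}=\sum_p\tfrac12(\Phi^p_i+\Phi^p_j)\,b^p_{ij},$$
$$h_i=\varphi_i\big(a_i-A_\delta(\bar x_i)\big)+a_iX_iG-\sum_jX_j^*B_{ij}.$$
With constants depending on $\phi,\delta,\e$, we have $X_j\bar x_i=O(N^{-3})$ and $\Phi^p_{i+1}-\Phi^p_i=O((1+R)/N)$. Hence
$$h_i=\varphi_i\sum_p\chi_p(\bar x_i)\,\tau^ir^p+O\big((1+R)/N\big).$$
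By \eqref{kv}, Jensen's inequality, Lemma \ref{loc} and \eqref{mom},
\begin{equation}\label{small}
\limsup_{\e\to0}\limsup_{N\to\infty}\big(\En|Y_{0,t}(h)|\big)^2\le C\delta ,
\end{equation}
where $C$ does not depend on $\delta$.

Since $B$ is antisymmetric, $\sum_{i,j}X_i^*X_j^*B_{ij}=0$. Thus
$$Y_{0,t}(h)=Y_{0,t}(\varphi a)-Y_{0,t}\big(\varphi A_\delta(\bar x)\big)-2N\int_0^tL_NG\,ds .$$
By It\^o's formula, $N\int_0^tL_NG\,ds=N^{-3}(G(x(t))-G(x(0))-M^G_t)$. Here $G=O(N)$, and the martingale $M^G$ has quadratic variation $O(N^5)$. So this term is $O(N^{-1/2})$ in $L^2$. Finally, summation by parts gives
$$N\sum_iX_i^*\big(\varphi_iA_\delta(\bar x_i)\big)=\frac1N\sum_iV'(x_i)\,\Delta_N\big(\varphi A_\delta(\bar x)\big)_i+O(N^{-1}).$$
Apply \eqref{repl} with $\Psi(\pi)=\partial_\theta^2(\phi''A_\delta(\pi*\rho^\e))$. Combining the result with \eqref{ito}, \eqref{small} and the energy estimate, we get
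$$\limsup_{\e\to0}E\Big|\langle m(t)-m_0,\phi\rangle+\frac12\int_0^t\!\int_\TT A_\delta(m*\rho^\e)\,\sigma'(m)_\tth\,\phi''\Big|\le C\sqrt\delta .$$
Let $\e\to0$ and then $\delta\to0$, using dominated convergence on each path and Fatou's lemma. This gives \eqref{weak} almost surely for a countable dense set of pairs $(t,\phi)$, and hence for all of them. Subject to section 5, Theorem \ref{main} is proved.

\section{Closed functions and the transport coefficient}

{\bf Reduction to a convex potential.} A probability measure with admissible potential satisfies a Poincar\'e inequality, by the Bakry--\'Emery and Holley--Stroock criteria \cite{BGL}. Its marginals again have admissible potentials. Indeed, Pr\'ekopa's theorem handles the convex part, and the Hessian of the marginal potential is $E[\nabla_y^2U|y]-\mathrm{Cov}(\nabla_yU|y)$, which the Poincar\'e inequality bounds. All constants below are uniform under the addition of a linear function to the potential.

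\begin{lemma}\label{oned}
Let $p=e^{-U}$ be a probability density on $\RR$ with $U$ admissible, and let $P$ be its distribution function. Then
$$p\asymp P(1-P)\big|\log(P(1-P))\big|^{1/2}.$$
If $f$ is $1$-Lipschitz and $\int fp=0$, then $\vartheta_f(x)=p(x)^{-1}\int_x^\infty fp$ satisfies $|\vartheta_f|+|\vartheta_f'|\le C$.
\end{lemma}

\pf Let $x_*$ minimize $U_0$. Since $U\ge U(x_*)-C$ and $U''$ is bounded, $|U'(x_*)|\le C$. So for $z=x-x_*\ge0$ and $s\ge0$,
\begin{equation}\label{tails}
c(sz+s^2)-C\le U(x+s)-U(x)\le C(s+sz+s^2),
\end{equation}
and symmetrically to the left of $x_*$. It follows that $p(x_*)\asymp1$, $P(x)\asymp1$, $1-P(x)\asymp p(x)/(1+z)$ and $|\log(P(1-P))|\asymp1+z^2$. This proves the first claim.

Next, $\vartheta_f(x)=\int_0^\infty f(x+s)e^{U(x)-U(x+s)}ds$, where $|f(x+s)|\le C(1+z+s)$ and $|U'(x+s)-U'(x)|\le Cs$. By \eqref{tails}, this integral and its derivative are bounded. The case $x\le x_*$ is symmetric. \qed

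\smallskip
By \eqref{tails}, the centered moments of $\mu_\lambda$ are bounded uniformly in $\lambda$. Also $I=\int(V'-\lambda)^2d\mu_\lambda=\int V''d\mu_\lambda\le C$, and the variance is at least $1/I$ by the Cram\'er--Rao inequality. This proves \eqref{sig}.

We also need an inequality of Zhang \cite{Zha} for the characteristic function:
\begin{equation}\label{char}
|\hat\mu_\lambda(t)|^2\le(1+t^2/I)^{-1}.
\end{equation}
To prove it, choose $b$ with $E\cos(tx+b)=|\hat\mu_\lambda(t)|$. Then $t|\hat\mu_\lambda(t)|=E[(V'-\lambda)\sin(tx+b)]$, whose square is at most $I(1-|\hat\mu_\lambda(t)|^2)$.

\begin{lemma}\label{block}
There are an integer $M$ and a smooth bi-Lipschitz diffeomorphism $\mathcal T$ of $\RR^M$ that preserves $\sum x_j$ and $\sum jx_j$ and, for each $\lambda$, maps $\mu_\lambda^{\otimes M}$ to a measure $e^{-W}dx$ with $c\le\nabla^2W\le C$.
\end{lemma}

\pf Take orthonormal coordinates $(y,z)\in\RR^2\times\RR^{M-2}$, where $y=\sum x_je_j$ is the projection on the affine sequences. We have $|e_j|\le CM^{-1/2}$. For each $k\in\RR^2$, at least half of the indices satisfy $|k\cdot e_j|\ge c|k|M^{-1/2}$.

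Let $p$ be the density of $y$. A linear tilt in $y$ does not change $\nabla^2\log p$. So to compute this Hessian at a given point, we may tilt until that point is the mean. The $x_j$ are then independent with laws $\mu_{\lambda_j}$, and the covariance $\Sigma$ of $y$ satisfies $c\le\Sigma\le C$. As $M\to\infty$, the centered characteristic function of $y$ is $e^{-k\cdot\Sigma k/2}+o(1)$, locally uniformly in $k$ and uniformly in the tilt. By \eqref{char} it is bounded by
$$(1+c|k|^2/M)^{-M/4}\le(1+c|k|^2/12)^{-3}\qquad(M\ge12).$$
Fourier inversion and dominated convergence give $-\nabla^2\log p=\Sigma^{-1}+o(1)$ uniformly. Fix $M$ so large that $c\le-\nabla^2\log p\le C$.

Let $\mathcal T$ be the Knothe--Rosenblatt map that keeps $y$ and replaces $z_k$ by $\mathsf N^{-1}(P_k)$. Here $\mathsf N$ is the standard normal distribution function, and $P_k$ is the conditional distribution function of $z_k$ given $y'=(y,z_1,\dots,z_{k-1})$. It does not depend on $\lambda$. The image measure is $p(y)dy$ times a standard Gaussian.

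The joint law of $(y',z_k)$ has an admissible potential. By the first part of Lemma \ref{oned}, the conditional density $p_k$ is comparable to $\mathsf N'(\mathsf N^{-1}(P_k))$. The function $\nabla_{y'}\log p_k$ is centered and Lipschitz in $z_k$, so the second part gives $|\nabla_{y'}P_k|\le Cp_k$. Thus the Jacobian $\mathcal T'$ is triangular and bounded, with diagonal bounded below. \qed

\smallskip
We divide $\ZZ$ into blocks of length $M$ and let $\mathcal T$ act on each block. The vectors in a block on which both conserved quantities vanish are the Laplacians of vectors supported in its interior. Hence
\begin{equation}\label{Tu}
\mathcal T(x)=x+\Delta u(x),
\end{equation}
where $u$ is smooth and Lipschitz, acts block by block, and vanishes at the ends of each block. The inverse has the same form.

\medskip
{\bf Proof of Lemma \ref{closed}.} Constants and exact functions are closed, and they are orthogonal to each other. For the converse we use periodic forms, that is, families $\zeta_i\in L^2$ with $\zeta_{i+M}=\tau^M\zeta_i$. Such a form is closed if $E[\zeta_iX_j^*h]=E[\zeta_jX_i^*h]$ for all $i,j$ and $h\in\mathcal D$. It is exact if it is an $L^2$ limit of forms $X_i\sum_k\tau^{kM}g$, with $g$ local and in the weighted Sobolev space $H^1$. It suffices to show that every closed periodic form is a constant plus an exact form, since we may then average over $M$ shifts.

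{\it The convex case.} Replace $\nu_\alpha$ by its image under $\mathcal T$. This is a product over blocks with formal Hamiltonian $H=\sum W$, and now $X_i^*=-X_i+X_iH$. The commutator $[X_j,X_i^*]$ is the entry $\mathsf K_{ij}$ of the bounded band matrix $\mathsf K=\Delta\nabla^2H\Delta$.

Let $\zeta$ be closed and orthogonal to the exact forms, so that $\sum_jE[\zeta_jX_jg]=0$ for local $g\in H^1$. Taking $g=X_i^*h$ and using closedness,
\begin{equation}\label{hs}
\sum_jE[\zeta_iX_j^*X_jh]=-E[(\mathsf K\zeta)_ih],\qquad h\in\mathcal D .
\end{equation}
Let $\Gamma$ be a large interval made of blocks, and let $f=E[\zeta_i|x_\Gamma]$. Let $X_j'$ be the part of $X_j$ acting in $\Gamma$, and let $o_j=(X_j-X_j')H$. Then $o_j$ is centered and independent of $x_\Gamma$. For $h\in C_c^\infty(\RR^\Gamma)$ we have
$$X_j^*X_jh=X_j'^*X_j'h+o_jX_jh,$$
and the last term is present only for four boundary indices. For these, $r_j=E[\zeta_io_j|x_\Gamma]$ satisfies $\|r_j\|_2\le C\|\zeta_i-f\|_2$. Equation \eqref{hs} becomes
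$$E[f\mathcal Ah]=-E[(\mathsf K\zeta)_ih]-\sum_jE[r_jX_jh],\qquad\mathcal A=\sum_jX_j'^*X_j' .$$
The $X_j'$ span $\RR^\Gamma$. So $\mathcal A$ is a weighted Laplacian for a Euclidean metric, and it is essentially self-adjoint on $C_c^\infty$ \cite{BGL}. Hence $f$ differs by zero from the Lax--Milgram solution of the same equation with $1+\mathcal A$ in place of $\mathcal A$ and $f$ added to the right side. In particular $f\in H^1$, and we may test with $f$:
$$E[(\mathsf K\zeta)_if]=-\sum_j\|X_jf\|_2^2-\sum_jE[r_jX_jf]\le\frac14\sum_j\|r_j\|_2^2 .$$
Letting $\Gamma\uparrow\ZZ$ gives $E[\zeta_i(\mathsf K\zeta)_i]\le0$. Sum over one block and use stationarity. The result is $E[\Delta\zeta\cdot\nabla^2W\Delta\zeta]\le0$ on that block, so $\Delta\zeta=0$. A sequence that is affine in $i$ and bounded in $L^2$ does not depend on $i$. By ergodicity $\zeta$ is a constant.

{\it The general case.} By \eqref{Tu}, $\mathcal T$ pulls a form back to
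$$(\mathcal T^*\zeta)_i=\zeta_i\circ\mathcal T+\sum_j(X_iu_j)\,\zeta_j\circ\mathcal T .$$
This is a bounded map between the two spaces of periodic forms, with bounded inverse $(\mathcal T^{-1})^*$. By the chain rule it sends exact forms to exact forms. It sends $1$ to $1+X_i\sum_ju_j$, which is $1$ plus an exact form.

Both maps also preserve closedness. Indeed, let $\Gamma$ be an interval made of blocks, with interior $\Gamma^\circ$. A form is closed exactly when, for every such $\Gamma$ and almost every $x$, the differential form $\sum_{i\in\Gamma^\circ}\zeta_i(x+\Delta v)\,dv_i$ on $\RR^{\Gamma^\circ}$ is closed as a distribution. On these forms $\mathcal T^*$ is the ordinary pull-back by the diffeomorphism $v\mapsto v+u(x+\Delta v)-u(x)$. So the convex case transfers to $\nu_\alpha$. \qed

\medskip
{\bf Properties of the transport coefficient.} Let $n$ be a multiple of $M$, and let $E$ be expectation under $\mu_\lambda^{\otimes n}$. Let $D:\RR^n\to\RR^{n+2}$ be the Laplacian of the extension by zero, so that $X_iF=(D\nabla F)_i$ for $0\le i\le n+1$. Constants below do not depend on $n$ or $\lambda$ unless marked.

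\begin{lemma}\label{flux}
Let $J$ be a square integrable field with $E[J\cdot D\nabla G]=0$ for all $G\in H^1$, and put $w=D^{\top}J$. If $q$ is bounded and continuous and $\psi_1,\dots,\psi_n\in H^1$, then
$$\Big|\sum_jE[w_jq(x_j)\psi_j]\Big|\le C\|q\|_\infty\big(E|J|^2\big)^{1/2}\Big(\sum_jE|D\nabla\psi_j|^2\Big)^{1/2}.$$
\end{lemma}

\pf Let $Q=D^\top D$ and $|w|_*=|Q^{-1/2}w|$. Then $|w|_*=\min\{|J|:D^\top J=w\}$ and $|w|\le4|w|_*$. We construct an antisymmetric matrix field $\beta$ such that, for all test forms $\omega$,
\begin{equation}\label{beta}
E[w\cdot\omega]=\sum_{j,k}E[\beta_{kj}\partial_k\omega_j],\qquad E\|Q^{-1/2}\beta\|_{HS}^2\le CE|w|_*^2 .
\end{equation}
The lemma follows by taking $\omega_j=q(x_j)\psi_j$, first with smooth $q$ and $\psi$. The derivative of $q$ does not appear, because $\beta_{jj}=0$.

Suppose first that the measure is $e^{-H}$ with $c\le\nabla^2H\le C$. Use the coordinates $z=Q^{-1/2}x$, in which $\nabla_z^2H\ge cQ$, and regard $w$ as a $1$-form with $d^*w=0$. The weighted Hodge Laplacian $\Box=dd^*+d^*d$ satisfies the Bochner identity
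$$\|dB\|^2+\|d^*B\|^2=\|\nabla B\|^2+\langle\mathsf RB,B\rangle,$$
where $\mathsf R$ is $\nabla_z^2H$ acting on forms as a derivation. The identity extends from compactly supported forms to the whole form domain, since the metric is complete. In particular $\Box$ is invertible on $1$-forms. The $2$-form $B=d\Box^{-1}w$ satisfies $dB=0$ and $d^*B=w$. Hence
$$cE\|Q^{1/2}B\|_{HS}^2\le\langle\mathsf RB,B\rangle\le E|w|_*^2,$$
and $\beta=Q^{1/2}BQ^{1/2}$ satisfies \eqref{beta}.

In general, push $w$ forward by $\mathcal T$, obtain $\tilde\beta$ from the convex case, and set $\beta=\mathcal T'^{-1}(\tilde\beta\circ\mathcal T)\mathcal T'^{-\top}$. The identity in \eqref{beta} is invariant under diffeomorphisms. The bound is preserved because $\mathcal T$ is bi-Lipschitz for both $|\cdot|$ and $|\cdot|_*$. For the second norm, \eqref{Tu} gives
$$|\mathcal Tx-\mathcal Tx'|_*\le|x-x'|_*+|u(x)-u(x')|\le C|x-x'|_*,$$
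and the same holds for the inverse. \qed

\begin{lemma}
The function $\hat a$ is Lipschitz.
\end{lemma}

\pf Replace $a_i$ by $a^*$ for $i=0,1,n,n+1$, and define
$$\mathcal A_n(\lambda)=\min_{F\in H^1}\sum_{i=0}^{n+1}E\big[a_i(1+X_iF)^2\big].$$
Let $\lambda=\sigma'(\alpha)$. Taking $g=F/(n+2)$ in \eqref{ahat} and using Jensen's inequality gives $\hat a(\alpha)\le\mathcal A_n/(n+2)$. Taking for $F$ the sum of those shifts of $g$ that fit in the box gives $\limsup\mathcal A_n/n\le\hat a(\alpha)$. So it suffices to show that $\mathcal A_n$ is $Cn$-Lipschitz.

Let $F$ be the minimizer, and put $\psi=\nabla F$, $e=1+D\psi$, $J_i=a_ie_i$ and $w=D^\top J$. Then $E|J|^2\le Cn$, and $J$ satisfies the hypothesis of Lemma \ref{flux}. By elliptic regularity $F\in H^2_{\rm loc}$. Testing the Euler--Lagrange equation with $\partial_j^*\Phi$, where $\partial_j^*=-\partial_j+V'(x_j)-\lambda$, gives
$$\sum_iE\big[(a_iX_i\psi_j+e_i\partial_ja_i)X_i\Phi\big]=-E[V''(x_j)w_j\Phi].$$
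Taking for $\Phi$ a cutoff of $\psi_j$ shows that $\psi_j\in H^1$. Now take $\Phi=\psi_j$, sum over $j$ and put $S^2=\sum_jE|D\nabla\psi_j|^2$. Lemma \ref{flux} yields $cS^2\le C\sqrt n\,S$, so $S\le C\sqrt n$.

Let $\vartheta_\lambda$ be the function of Lemma \ref{oned} for the measure $\mu_\lambda$ and $f=x-\alpha$. The flow $\partial_h\Theta_h=\vartheta_{\lambda+h}(\Theta_h)$, $\Theta_0=\mathrm{id}$, maps $\mu_\lambda$ to $\mu_{\lambda+h}$. For $|h|\le1$ it satisfies $|\Theta_h-\mathrm{id}|+|\Theta_h'-1|\le C|h|$. Let it act on each coordinate, and use $F\circ\Theta_h^{-1}$ as a competitor at $\lambda+h$. This gives the crude bound $\mathcal A_n(\lambda+h)\le\mathcal A_n(\lambda)+C_n|h|$, so $\mathcal A_n$ is Lipschitz. By dominated convergence it also gives
$$\mathcal A_n(\lambda+h)\le\mathcal A_n(\lambda)+Cn|h|-2h\sum_jE[w_j\vartheta_\lambda'(x_j)\psi_j]+o(h).$$
By Lemma \ref{flux} the sum is at most $C\sqrt n\,S\le Cn$ in absolute value. So $|\mathcal A_n'|\le Cn$ almost everywhere. \qed

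\section{Uniqueness for regular profiles}

We write $\|\cdot\|$ for the norm of $L^2(\TT)$. If $f\in H^2$ vanishes somewhere, then
\begin{equation}\label{gn}
\|f\|_\infty\le C\|f\|^{3/4}\|f_\tth\|^{1/4}.
\end{equation}
A weak solution $n$ is {\it strong} on an interval if $y(t)=\|\sigma'(n)_\tth\|^2$ is bounded there and $n_t\in L^2_tL^2$. Put
$$\mathcal R=\int_\TT\big(\sigma(m)-\sigma(n)-\sigma'(n)(m-n)\big)\asymp\|m-n\|^2 .$$

\begin{lemma}\label{ws}
Let $m$ be a weak solution and $\lambda=\sigma'(m)$. If $\eta=\sigma'(n)\in L^2_tH^2\cap H^1_tL^2$ on $[s,t]$, then
\begin{equation}\label{rel}
\mathcal R(t)-\mathcal R(s)\le-\int_s^t\!\int_\TT\Big(\tfrac12\hat a(m)\lambda_\tth(\lambda-\eta)_\tth+(m-n)\eta_t\Big).
\end{equation}
If $n$ is a strong solution with the same mean as $m$, then
\begin{equation}\label{gron}
\mathcal R(t)\le\mathcal R(s)\exp\Big(C\int_s^t\big(y^{4/3}+\|n_t\|^{8/7}\big)\Big).
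\end{equation}
\end{lemma}

\pf We use the convexity argument of Alt and Luckhaus \cite{AL}. Extend $m$ by $m(s)$ before time $s$. By convexity,
$$\int_\TT\big(\sigma(m(u))-\sigma(m(u-\delta))\big)\le\langle m(u)-m(u-\delta),\lambda(u)\rangle .$$
Integrate over $u\in(s,t)$, divide by $\delta$ and let $\delta\to0$. Since $m_t\in L^2_tH^{-2}$, lower semicontinuity gives
$$\int_\TT\sigma(m(t))\le\int_\TT\sigma(m(s))-\frac12\int_s^t\!\int_\TT\hat a(m)\lambda_\tth^2 .$$
The remaining part of $\mathcal R$ is $\int(\log Z(\eta)-m\eta)$, which can be differentiated directly. This proves \eqref{rel}.

Now add the equation for $n$, tested with $w=\lambda-\eta$. The right side of \eqref{rel} becomes the integral of
$$-\tfrac12\hat a(m)w_\tth^2-\tfrac12\big(\hat a(m)-\hat a(n)\big)\eta_\tth w_\tth+n_t\big(w-\sigma''(n)(m-n)\big).$$
The function $w$ vanishes somewhere, because the means agree. By \eqref{sig}, \eqref{gn} and the Lipschitz bound on $\hat a$, the space integral is at most
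$$-c\|w_\tth\|^2+Cy^{1/2}\|w\|^{3/4}\|w_\tth\|^{5/4}+C\|n_t\|\,\|w\|^{7/4}\|w_\tth\|^{1/4}.$$
By Young's inequality this is at most $C(y^{4/3}+\|n_t\|^{8/7})\|w\|^2$. Gronwall's lemma gives \eqref{gron}. \qed

\begin{lemma}\label{strong}
If $m$ is a weak solution and $y_0=\|\sigma'(m(s))_\tth\|^2<\infty$, then $m$ is strong on $[s,s+cy_0^{-4/3}]\cap[0,T]$. On this interval $\sup y+\int\|m_t\|^2\le Cy_0$.
\end{lemma}

\pf By \eqref{gron} it suffices to construct one strong solution with these bounds. Solve the lattice system
$$\dot n_i=-\tfrac12\Delta_NJ_i,\qquad J_i=\hat a(n_i)\Delta_N\sigma'(n)_i,$$
with initial values $m(s,i/N)$. Put $\tilde y=N^{-1}\sum J_i^2/\hat a(n_i)$, so that initially $\tilde y\le Cy_0$. Summation by parts gives, in the discrete norms,
$$\tilde y'\le-\frac4N\sum_i\sigma''(n_i)\dot n_i^2+\frac CN\sum_i|\dot n_i|J_i^2\le-c\|\dot n\|^2+C\|J\|_4^4 .$$
Since $J$ changes sign or vanishes, the discrete form of \eqref{gn} gives $\|J\|_4^4\le C\tilde y^{7/4}\|\dot n\|^{1/2}$. Hence $\tilde y'+c\|\dot n\|^2\le C\tilde y^{7/3}$, which yields the stated bounds uniformly in $N$.

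The piecewise linear interpolations of $\sigma'(n)$ are then bounded in $L^\infty_tH^1\cap H^1_tL^2$. Along a subsequence they converge uniformly, and their discrete Laplacians converge weakly. The limit is a strong solution. \qed

\medskip
{\bf Proof of Theorem \ref{uniq} a).} Let $m$ be a weak solution, let $t\le T\le r^4$, and put $h=t^{1/4}$. Use \eqref{rel} with the time-independent function $\eta=\sigma'(m_0)*\rho^h$. It satisfies $\|\eta-\sigma'(m_0)\|^2\le C\kappa^2h$ and $\|\eta_\tth\|^2\le C\kappa^2h^{-3}$. We obtain
\begin{equation}\label{early}
\|m(t)-m_0\|^2+\int_0^t\|\sigma'(m)_\tth\|^2\le C\kappa^2t^{1/4}.
\end{equation}
So there is $s\in(t/4,t/2)$ with $y(s)\le C\kappa^2t^{-3/4}$. If $\kappa$ is small, Lemma \ref{strong} shows that $m$ is strong on $[t/2,t]$. With H\"older's inequality it gives
$$\int_{t/2}^t\big(y^{4/3}+\|m_t\|^{8/7}\big)\le C\kappa^{8/7}.$$
For two weak solutions and small $\kappa$, \eqref{gron} now gives $\mathcal R(t)\le2^{1/8}\mathcal R(t/2)$. Iterating and using \eqref{early}, we get $\mathcal R(t)\le C2^{k/8}(2^{-k}t)^{1/4}$ for every $k$. Thus $\mathcal R(t)=0$. \qed

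\medskip
For part b) we need the norm of one operator. Define
$$\mathcal Mf(t)=\int_{-\infty}^t\partial_\theta^4e^{-(t-u)\partial_\theta^4}f(u)\,du,\qquad\mathcal K=1-2\mathcal M .$$

\begin{lemma}\label{lag}
For $0\le\beta<1$, the norm of $\mathcal K$ on $L^2\big((-\infty,t_0),(t_0-t)^{-\beta}dt;L^2(\TT)\big)$ is at most $(1-\beta)^{-1/2}$.
\end{lemma}

\pf On the zero Fourier mode $\mathcal K=1$. On any other mode, rescale $s=t_0-t$ so that $w=\mathcal Mf$ solves $w-w_s=f$ and decays as $s\to\infty$. Then $\mathcal Kf=-w-w_s$.

The Laguerre functions $\ell_k=e^{-s}L_k^{(-\beta)}(2s)$ form an orthogonal basis for the weight $s^{-\beta}$, with squared norms proportional to $\Gamma(k+1-\beta)/k!$. Put $\ell_{-1}=0$. The polynomial $p=L_k^{(-\beta-1)}$ satisfies $p-p'=L_k^{(-\beta)}$ and $p'=-L_{k-1}^{(-\beta)}$. So $f=\ell_k$ gives $w=\frac12e^{-s}p(2s)$ and $\mathcal K\ell_k=\ell_{k-1}$. The ratio of squared norms is $k/(k-\beta)\le1/(1-\beta)$ for $k\ge1$. \qed

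\medskip
{\bf Proof of Theorem \ref{uniq} b).} Let $m$ be a weak solution. Choose $t_1\in(0,r^4)$, $t_1<T$, with $m(t_1)\in H^2$. Rescale time to remove the factor $1/2$, and put $A=\hat a(m)$ and $q=m_\tth$. All functions are extended by zero before time $t_1$.

Duhamel's formula reads $q=q^0+\mathcal M((1-A)q)$, where $q^0(t)=e^{-(t-t_1)\partial_\theta^4}q(t_1)$ is bounded in $L^2(\TT)$. For $p=\frac12(1+A)q$ this becomes
$$p=q^0-\mathcal K\Big(\frac{1-A}{1+A}\,p\Big),\qquad\Big|\frac{1-A}{1+A}\Big|\le k=\frac{a^*-1}{a^*+1}.$$
The condition $a^*<7+4\sqrt3$ means $k^2<3/4$. Choose $\beta\in(1/4,1-k^2)$. By Lemma \ref{lag}, the right side is a contraction in $p$ both with the weight $(t_0-t)^{-\beta}$ and without it. The two fixed points agree, so
$$\sup_{t_1<t_0\le T}\int_{t_1}^{t_0}(t_0-t)^{-\beta}\|m_\tth\|^2dt<\infty .$$
Every interval $(t_0-2\delta,t_0-\delta)\subset(t_1,T)$ with $t_0\le T$ therefore contains a time at which $y\le C\delta^{\beta-1}$. Since $\frac43(1-\beta)<1$, Lemma \ref{strong} shows that $m$ is strong on $[t_0-\delta,t_0]$, for a small $\delta$ independent of $t_0$. It is also strong just after $t_1$, and hence on $[t_1,T]$.

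Part a) gives uniqueness up to $t_1$, and \eqref{gron} gives it afterwards. In both parts, convergence of $\pi_N$ follows from Theorem \ref{main}. \qed

\section{Non-uniqueness for a step profile}

Let $V=x^2/2$. Under the substitution $m(t)=\Lambda u(t/2)$, equation \eqref{pde} becomes
\begin{equation}\label{ueq}
u_t=-(A(u)u_\tth)_\tth,\qquad A=\hat a(\Lambda\,\cdot).
\end{equation}
On the line, $U(\theta/t^{1/4})$ solves this equation with initial value $\mathrm{sgn}\,\theta$ when
\begin{equation}\label{ode}
(A(U)U'')''=\tfrac14\xi U',\qquad U(\pm\infty)=\pm1 .
\end{equation}
For $A=1$ there is a solution that overshoots its limit. We lower the mobility by about $\e$ just above the top of the overshoot, so that this solution is hardly affected. A peak that exceeds that level by $\delta$, however, does so on an interval of length $\sqrt\delta$, and the lower mobility raises it by an amount of order $\e\sqrt\delta$. For small $\delta$ this sustains a second solution. We now make this precise.

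\medskip
{\bf The linear profile.} Let $U_0$ be the odd function whose derivative $W$ has Fourier transform $2e^{-k^4}$. Then $W$ is an even Schwartz function, $W'''=\xi W/4$, and $U_0$ solves \eqref{ode} for $A=1$.

\begin{lemma}\label{peak}
$U_0$ attains its maximum $U^*>1$ at a single point $\xi_0$, and $U_0''(\xi_0)<0$.
\end{lemma}

\pf We have $W(0)>0>W''(0)$ and $\int\xi^2W=0$, so $W$ has a first positive zero $\xi_0$. The differential equation gives
$$\big(WW''-\tfrac12W'^2\big)'=\tfrac14\xi W^2,\qquad\big(W''^2-\tfrac12\xi WW'+\tfrac14W^2\big)'=-\tfrac12\xi W'^2,$$
and both brackets vanish at infinity. By the first identity the positive zeros of $W$ are simple, so $W'(\xi_0)<0$. By the second, $|W''|$ is positive and strictly decreasing along these zeros.

These zeros are the critical points of $W''$ on $(0,\infty)$. Hence $|W''|<w_0:=|W''(\xi_0)|$ on $(\xi_0,\infty)$. Since $W''$ decreases just after $\xi_0$, we have $W''(\xi_0)=w_0$. Writing $W=4W'''/\xi$ and integrating by parts, we get for $\xi_0<b\le\infty$
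$$U_0(b)-U_0(\xi_0)=\frac4b\big(W''(b)-w_0\big)+\int_{\xi_0}^b\frac4{\xi^2}(W''-w_0)\,d\xi\in\Big(-\frac{8w_0}{\xi_0},0\Big).$$
Also $U_0(\xi_0)=\int_0^{\xi_0}4W'''/\xi>4w_0/\xi_0$. So $|U_0(b)|<U_0(\xi_0)$. Since $U_0$ is odd and increases on $(0,\xi_0)$, the lemma follows. \qed

\begin{lemma}\label{resp}
There is a bounded operator $\mathsf G:L^2(\RR)\to H^2(\RR)$ such that $Z=\mathsf Gf$ solves $(Z''-f)''=\xi Z'/4$. On $L^1\cap L^2$ it has a bounded continuous kernel $G$, and $G(\xi,\xi)<0$ for every $\xi$.
\end{lemma}

\pf For a Schwartz function $f$, define the Schwartz function $Z$ by
$$\hat Z(k)=-\frac4k\int_0^ke^{q^4-k^4}q^2\hat f(q)\,dq .$$
Then $k^4\hat Z+\frac14(k\hat Z)'=-k^2\hat f$, which is the equation. Testing it with $Z$ gives $\|Z''\|^2+\frac18\|Z\|^2=\int fZ''$. So $\mathsf G$ extends to $L^2$.

The bound $|\hat Z|\le C\|\hat f\|_\infty\min(k^2,k^{-2})$ shows that the kernel is bounded and continuous. For $f=\delta_\xi$, integration by parts gives
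$$2\pi G(\xi,\xi)=\mathrm{Re}\int\overline{\hat Z}\hat f\,dk=-\int\Big(k^2+\frac3{8k^2}\Big)|\hat Z|^2dk<0 .$$
\qed

\medskip
{\bf Two self-similar profiles.}

\begin{lemma}\label{two}
Let $\e$ be small. Let $A$ be continuous, and suppose that $\beta_A=1/A-1$ satisfies $-\e^4\le\beta_A\le\e+\e^4$ and
\begin{equation}\label{cond}
\beta_A\le\e^4\ \text{on }(-\infty,U^*+\e^3],\qquad\beta_A\ge\e-\e^4\ \text{on }[U^*+2\e^3,\infty).
\end{equation}
Then \eqref{ode} has two distinct solutions $U^0$ and $U^1$. For both, $U''$ is bounded and $(1+\xi^2)^p(U-U_0)\in H^2$ for every $p$.
\end{lemma}

\pf Put $\mathsf Sf=(\mathsf Gf)''-f$. This operator is bounded on $L^2$. It is also bounded from $L^2$ to $H^2_{\rm loc}$, because $(\mathsf Sf)''=\xi(\mathsf Gf)'/4$. For a function $\beta$ with $\|\beta\|_\infty\le2\e$, define $J_\beta\in L^2$ and $U_\beta$ by
$$J_\beta=U_0''+\mathsf S(\beta J_\beta),\qquad U_\beta=U_0+\mathsf G(\beta J_\beta).$$
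The first equation is solved by a Neumann series. Then $U_\beta''=(1+\beta)J_\beta$ and $J_\beta''=\xi U_\beta'/4$. So a fixed point of the map $\mathcal F(\beta)=\beta_A\circ U_\beta$ gives a solution of \eqref{ode}.

The map $\mathcal F$ is weak* continuous. Indeed, if $\beta_n\to\beta$ weak*, then along a subsequence $J_{\beta_n}$ converges to some $J$, weakly in $L^2$ and locally uniformly. Then $\beta_nJ_{\beta_n}\to\beta J$ weakly in $L^2$. So $J=J_\beta$, and $U_{\beta_n}\to U_\beta$ pointwise.

By Lemmas \ref{peak} and \ref{resp}, there is a compact interval $I$ centered at $\xi_0$ with $U_0''\le-2c$ on $I$ and $G\le-c$ on $I\times I$. We have
\begin{equation}\label{pert}
\|U_\beta-U_0\|_\infty+\|J_\beta-U_0''\|_{L^\infty(I)}\le C\|\beta\|_\infty .
\end{equation}
Let $I'=\{|\xi-\xi_0|\le\e^{3/2}\}$, and consider the convex weak* compact sets
$$\mathcal S_0=\{|\beta|\le\e^4\},\qquad\mathcal S_1=\{\e{\bf 1}_{I'}-\e^4\le\beta\le\e{\bf 1}_I+\e^4\}.$$

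If $\beta\in\mathcal S_0$, then $U_\beta\le U^*+C\e^4$ by \eqref{pert}. So $\mathcal F(\beta)\in\mathcal S_0$.

If $\beta\in\mathcal S_1$, then $U_\beta<U^*$ outside $I$, by \eqref{pert} and Lemma \ref{peak}. Write $\beta=\beta_1+\beta_2$ with $\e{\bf 1}_{I'}\le\beta_1\le\e{\bf 1}_I$ and $|\beta_2|\le\e^4$. On $I$ we have $J_\beta\le-c$, and therefore $\mathsf G(\beta_1J_\beta)\ge2c^2\e^{5/2}$. Also $|\mathsf G(\beta_2J_\beta)|\le C\e^4$. Hence on $I'$,
$$U_\beta\ge U^*-C\e^3+2c^2\e^{5/2}-C\e^4\ge U^*+2\e^3 .$$
So $\mathcal F(\beta)\in\mathcal S_1$.

By the Schauder--Tychonoff theorem, each set contains a fixed point. The two profiles differ at $\xi_0$.

It remains to prove the decay. The function $Z=U-U_0\in H^2$ satisfies
$$(A(U)Z'')''-\tfrac14\xi Z'=\big((1-A(U))U_0''\big)''.$$
Let $w=\big((1+\gamma^2\xi^2)/(1+\gamma^2\xi^2/n)\big)^p$, with $n\ge1$ and $0<\gamma<1$. This weight is bounded, $\xi w'\ge0$, and $|w'|+|w''|\le C_p\gamma w$. Testing with $wZ$, after inserting and removing a cutoff, gives
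$$\int A(U)Z''(wZ)''+\frac18\int wZ^2\le\int(1-A(U))U_0''(wZ)''.$$
Since $\int wZ'^2\le C\int w(Z^2+Z''^2)$, for small $\gamma$ we obtain
$$\int w(Z^2+Z'^2+Z''^2)\le C\int w(U_0'')^2 .$$
Let $n\to\infty$. Finally, $J=A(U)U''$ and $J''=\xi U'/4$ both lie in $L^2$, so $U''$ is bounded. \qed

\medskip
{\bf Proof of Theorem \ref{non}.} {\it The rates.} Choose a smooth $A_0$ such that $1/A_0-1$ increases from $0$ to $\e$ on $[U^*+\e^3,U^*+2\e^3]$ and is constant on either side. Put $a(x_{-1},x_0,x_1)=A_0(x_0/\Lambda)$. Under $\nu_\alpha$ the variable $x_0$ is normal with mean $\alpha$ and variance $1$. So \eqref{means} shows that $A=\hat a(\Lambda\,\cdot)$ converges uniformly to $A_0$ as $\Lambda\to\infty$. Fix $\Lambda$ so large that Lemma \ref{two} applies. By Theorem \ref{main}, $A$ is Lipschitz.

\smallskip
{\it Passage to the torus.} Let $\chi\in C_c^\infty(-1/4,1/4)$ equal $1$ near $0$. For $j=0,1$ and $|\theta|\le1/4$ put
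$$v^j(t,\theta)=\chi(\theta)U^j(\theta/t^{1/4})+(1-\chi(\theta))\,\mathrm{sgn}\,\theta,$$
and extend $v^j$ to $\TT$ by reflection about $\theta=1/4$. For $0<t\le1$, the function $v=v^j$ is bounded and $\|v_\tth\|_\infty^2\le C/t$. It solves \eqref{ueq} exactly near $\theta=0$ and $\theta=1/2$. By the decay in Lemma \ref{two}, the residual $\mathsf r=v_t+(A(v)v_\tth)_\tth$ is $O(t^p)$ in $H^{-2}$ for every $p$.

Let $u$ be any weak solution of \eqref{ueq} on an interval starting at $t_0>0$, with $u(t_0)=v(t_0)$. Then $w=u-v$ satisfies
$$\frac12\frac d{dt}\|w\|^2=-\int A(u)w_\tth^2-\int(A(u)-A(v))v_\tth w_\tth-\langle\mathsf r,w\rangle .$$
Hence $\frac d{dt}\|w\|^2\le Kt^{-1}\|w\|^2+Ct^K$ for $t\le1$, with $K$ and $C$ independent of $t_0$. It follows that
$$\|u(t)-v(t)\|^2\le Ct^{K+1}\le Ct .$$
On the other hand, $\|v^1(t)-v^0(t)\|^2\ge ct^{1/4}$ for small $t$.

Fix a small $t_*<T/2$. The last two bounds provide a smooth $\phi$ and disjoint closed intervals $I_0,I_1$ with the following property. For all small $t_0$, every weak solution of \eqref{pde} with initial value $\Lambda v^j(t_0)$ has $\langle m(2t_*),\phi\rangle$ in the interior of $I_j$.

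\smallskip
{\it The particle system.} Start the process from independent normal variables with variance $1$ and means $\Lambda v^j(t_0,i/N)$. The relative entropy is at most $CN$, uniformly in $t_0$. For each small $t_0$, Theorem \ref{main} gives
\begin{equation}\label{sep}
P^{\rm neq}\big(\langle\pi_N(2t_*),\phi\rangle\in I_j\big)\to1 .
\end{equation}
This remains true if $t_0=t_0(N)$ tends to zero slowly enough. The initial laws then satisfy (H) with the profile $m_0$, for both $j=0$ and $j=1$.

By Theorem \ref{main} and \eqref{sep}, for each $j$ there is a weak solution with initial value $m_0$ and $\langle m(2t_*),\phi\rangle\in I_j$. These two solutions are distinct. Finally, take $j=0$ for even $N$ and $j=1$ for odd $N$. Then (H) holds, and by \eqref{sep} the sequence $Q_{N,T}$ has no limit. \qed

\end{document}
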